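```latex
\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{The minimal dimension of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bernoulli convolution $\mu_\beta$ satisfies
\[ \dim(\mu_\beta)>0.98041 \]
for every $\beta\in(1,2)$ other than the tribonacci number $\beta_3$, where the dimension is known to be $0.9804093\ldots$. This gives a proof, needing no computer program, of the uniform lower bound $0.98040856$ of Feng and Feng. It also confirms their conjecture that $\beta_3$ is the unique minimiser.
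\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smallest dimension that a Bernoulli convolution can have.

We start with the notation. Let $\beta\in(1,2)$ and $\lambda=1/\beta$, and let $\eps_1,\eps_2,\ldots$ be independent and uniform on $\{0,1\}$. The {\it Bernoulli convolution} $\mu_\beta$ is the law of
\[ X=(1-\lambda)\sum_{n\ge1}\eps_n\lambda^{n-1}\in[0,1]. \]
It is exact dimensional \cite{FH}, and $\dim(\mu_\beta)$ denotes its dimension. This equals $1$ for transcendental $\beta$ \cite{V}. It is less than $1$ for Pisot numbers \cite{G} and, by a recent preprint \cite{CFMZ}, for quartic Salem numbers. Let $\beta_2=1.6180\ldots$ be the golden ratio and let $\beta_3=1.8392\ldots$ be the real root of $x^3-x^2-x-1$. Feng \cite{F} and Grabner, Kirschenhofer and Tichy \cite{GKT} showed that
\begin{equation}\label{e-trib}
\dim(\mu_{\beta_3})=0.98040931953\pm10^{-11}.
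\end{equation}

As for bounds valid for all $\beta$, Hare and Sidorov \cite{HS} obtained $0.82$, and Kleptsyn, Pollicott and Vytnova \cite{KPV} obtained $0.96399$. Feng and Feng \cite{FF} reached $0.98040856$ and located the minimum within $10^{-8}$ of $\beta_3$. All three proofs rely on a computer. The one in \cite{FF} runs an iterative algorithm on $132530$ parameter intervals, some of length $10^{-10}$. Our result is the following.

\begin{theorem}\label{thm-main}
$\dim(\mu_\beta)>0.98041$ for all $\beta\in(1,2)\setminus\{\beta_3\}$.
\end{theorem}

Together with \eqref{e-trib}, this gives both assertions of \cite[Theorem~1.2]{FF} and proves \cite[Conjecture~1.3]{FF}.

\begin{corollary}
$\dim(\mu_\beta)\ge0.98040856$ for all $\beta\in(1,2)$, and $\dim(\mu_\beta)>\dim(\mu_{\beta_3})$ for all $\beta\ne\beta_3$.
\end{corollary}

Two observations replace the large computation. The first is that a drop in dimension forces $\mu_\beta$ to differ by a definite amount from each of its translates, however small the translation. The digit blocks $0111$ and $1000$ give identical pieces of $\mu_\beta$ when $\beta=\beta_3$, and distinct translates otherwise. So leaving $\beta_3$ brings a fixed gain in entropy, and no fine analysis near $\beta_3$ is needed. The second is that a partition into five intervals, moving with $\beta$, gives bounds that are concave in $\beta$. A whole range of parameters can then be checked at one point. Some arithmetic remains: three short tables of explicit one-variable estimates, within reach of a pocket calculator.

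The only specialised result used in proving Theorem~\ref{thm-main} is the entropy formula of Feng and Hu \cite{FH}, which is also the starting point of \cite{FF}. Several ideas are borrowed. Estimating the entropy in that formula by a finite partition is the method of \cite{FF}, and Lemma~\ref{lem-test}(i) is their Proposition~6.1(i). Passing to powers of $\beta$ comes from \cite{HS}. Lemma~\ref{lem-major} is an instance of the classical majorant principle (see \cite[Chapter~7]{M}), and is a Fourier counterpart of the $L^2$ method of \cite{KPV}. Lemma~\ref{lem-ent} rests on the monotonicity of entropy increments under convolution, which goes back to \cite{KV} and was applied to Bernoulli convolutions in \cite{BV}.

Section~\ref{S-2} recalls the entropy formula and bounds the distribution function of $\mu_\beta$. Section~\ref{S-3} treats $\sqrt2\le\beta\le\beta_2$ and proves the statement about translates. Section~\ref{S-4} gives upper bounds on the conditional entropy, and Section~\ref{S-5} completes the proof.

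\section{Preliminary}\label{S-2}

We write $H(\cdot\mid\cdot)$, $I(\cdot\,;\cdot)$ and $h(\cdot)$ for conditional entropy, mutual information and differential entropy. Put $H=H(\eps_1\mid X)$, $w=2-\beta$ and $t_+=\max\{t,0\}$.

\begin{theorem}[{\cite[Theorem~2.8]{FH}}]
$\dim(\mu_\beta)=(\log2-H)/\log\beta$.
\end{theorem}

Thus $\dim(\mu_\beta)>0.98041$ is equivalent to each of
\begin{equation}\label{e-goal}
H<T(\beta):=\log2-0.98041\log\beta,\qquad
D:=H-\log2+\log\beta<0.01959\log\beta .
\end{equation}
For each $n$, $X$ is the sum of a function of $\eps_1,\ldots,\eps_n$ and $\lambda^nX_n$, where $X_n$ has law $\mu_\beta$ and is independent of these digits. Hence
\begin{equation}\label{e-chain}
H(\eps_{n+1}\mid\eps_1,\ldots,\eps_n,X)=H,\qquad I(\eps_1,\ldots,\eps_n;X)=n(\log2-H).
\end{equation}
We shall also use Gibbs' inequality: if $V$ takes finitely many values and $Q(\cdot\mid x)$ is any measurable family of probability vectors, then
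\begin{equation}\label{e-gibbs}
H(V\mid X)\le\mathbb E[-\log Q(V\mid X)].
\end{equation}

Let $F\colon\mathbb R\to[0,1]$ be the distribution function of $X$. It is continuous, $F(1-x)=1-F(x)$, and $2F(x)=F(\beta x)+F(\beta x+1-\beta)$. So $F(x)\ge F(\beta x)/2$, with equality for $x\le1-\lambda$. It follows that
\begin{equation}\label{e-rec}
2^kF(x)=1-F(1-\beta^kx)+F(\beta^kx+1-\beta)
\quad\mbox{if }k=1\mbox{ or }x\le\lambda^{k-2}(1-\lambda).
\end{equation}

\begin{lem}\label{lem-low}
$F(x)\ge x^a$ for $0\le x\le1$ and $a\ge\alpha:=\log2/\log\beta$.
\end{lem}

\begin{proof}
Let $\delta=\sup_{[0,1]}(x^\alpha-F(x))\ge0$. If $x\le\lambda$, then $2F(x)\ge F(\beta x)\ge2x^\alpha-\delta$. If $x\ge\lambda$, put $u=\beta x+1-\beta$. The function $(u+\beta-1)^\alpha-u^\alpha$ increases on $[0,1]$ to the value $1$, so $2F(x)\ge1+u^\alpha-\delta\ge2x^\alpha-\delta$. Hence $\delta\le\delta/2$.
\end{proof}

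Let $\gamma=1.754877\ldots$ be the real root of $x^3-2x^2+x-1$.

\begin{lem}\label{lem-up}
On $[0,1]$ we have $F(y)\le U(y):=\max\{c_1y,\,c_2y-c_3\}$, where
\[
(c_1,c_2,c_3)=\begin{cases}(1,\ 1.3,\ 0.11)&\mbox{if }\beta_2\le\beta\le\gamma,\\
(0.975,\ 1.155,\ 0.045)&\mbox{if }\gamma<\beta\le1.844.\end{cases}
\]
\end{lem}

\begin{proof}
Let $\delta=\sup_{[0,1]}(F-U)\ge0$. We show that $2F\le2U+\delta$, which forces $\delta=0$.

Since $c_2(\beta-1)\le c_1$, we have $U(\beta y)\le2U(y)$. This settles $y\le1-\lambda$. For $y>1-\lambda$ put $v=1-\beta y$ and $u=w-v$, so that $2F(y)=1-F(v)+F(u)$.

If $u\ge1-\lambda$, then $U(u)=c_2u-c_3$, and it suffices that $1+c_2u-c_3\le2(c_2y-c_3)$. The worst case is $u=1-\lambda$, where this reads $c_2(1-\lambda)(1+2\lambda)\ge1+c_3$. The left side increases with $\beta$, and the inequality holds at $\beta_2$ and at $\gamma$, respectively.

If $u<1-\lambda$, then $2F(u)\le U(\beta u)+\delta$. By Lemma~\ref{lem-low}, it suffices to find, for each linear piece $sy-t$ of $U$, some $a\ge\alpha$ with $1-v_+^a+(s\beta u-t)/2\le2(c_2y-c_3)$. This says that $cv-v_+^a\le d$, where
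\[ c=2c_2\lambda-s\beta/2>0,\qquad d=2c_2\lambda-s\beta w/2-1-2c_3+t/2 .\]
The maximum of $cv-v_+^a$ is $e=(a-1)(c/a)^{a/(a-1)}$. As functions of $\beta$, $c$ is decreasing and $d$ is convex. Table~\ref{tab-1} shows that $e<d$ in every case.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|c|c}
range of $\beta$&piece&$a$&$c\le$&$e\le$&$d\ge$&$d$ is least at\\ \hline
$[\beta_2,\gamma]$&$1.3y-0.11$&1.45&0.556&0.021&0.032&$1.69\ldots$\\
$[\beta_2,1.65]$&$y$&1.45&0.8&0.0663&0.067&$1.65$\\
$[1.65,\gamma]$&$y$&1.39&0.751&0.044&0.046&$\gamma$\\
$[\gamma,1.844]$&$1.155y-0.045$&1.24&0.303&0.0002&0.0004&$\gamma$\\
$[\gamma,1.844]$&$0.975y$&1.24&0.461&0.002&0.016&$1.76\ldots$\\ \hline
\end{tabular}
\\[2ex]
\caption{The estimates for Lemma~\ref{lem-up}.}\label{tab-1}
\end{table}

\section{Fourier estimates and translates of $\mu_\beta$}\label{S-3}

Set $\varphi(\xi)=\varphi_\beta(\xi)=\prod_{n\ge0}\cos(\lambda^n\xi)$, so that $|\widehat{\mu_\beta}(\xi)|=|\varphi((1-\lambda)\xi/2)|$. For $p=1,2$ let $N_p(R)=\int_{-R}^R\varphi^{2p}$. For a fair bit $\eps\in\{0,1\}$ independent of $X$, let
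\[ G(s)=I(\eps;X+s\eps). \]
This measures how well $\mu_\beta$ can be told apart from its translate by $s$.

\begin{lem}\label{lem-ent}
Let $c>0$.
\begin{itemize}
\item[(i)] If $N_1(\beta^n)=O(e^{cn})$, then $D\le c$.
\item[(ii)] If $N_2(\beta^n)=O(e^{cn})$, then $G(s)\ge D-c$ for every $s\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Take a standard Gaussian $Y$ and fair bits $\eps_0',\eps_1',\ldots$, independent of each other and of $(\eps_n)$, and put $Z_k=s\sum_{i\ge k}\eps_i'\lambda^i$. For $W=Y$ or $W=Z_0+Y$, data processing and \eqref{e-chain} give
\begin{equation}\label{e-hup}
h(X+\lambda^nW)=I(\eps_1,\ldots,\eps_n;X+\lambda^nW)+h(\lambda^n(X_n+W))\le-nD+O(1).
\end{equation}
On the other hand, a variable with density $f$ has entropy at least $-\log\int f^2$. Also, $N_p(\beta^n)=O(e^{cn})$ implies that
$\int\varphi(t\xi)^{2p}e^{-\lambda^{2n}\xi^2}d\xi=O(e^{cn})$ for each fixed $t\ne0$.
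So in case (i), Plancherel's theorem gives $h(X+\lambda^nY)\ge-cn-O(1)$, and $D\le c$ follows from \eqref{e-hup}.

In case (ii), $Z_0$ is a scaled copy of $X$, so Plancherel and Cauchy--Schwarz give
$h(X+Z_0+\lambda^nY)\ge-cn-O(1)$. Discarding independent summands can only increase mutual information. Hence
\begin{align*}
h(X+Z_k+\lambda^nY)-h(X+Z_{k+1}+\lambda^nY)&=I(\eps_k';X+Z_k+\lambda^nY)\\
&\le I(\eps_k';\lambda^kX_k+\lambda^ks\eps_k')=G(s).
\end{align*}
Sum over $0\le k<n$, note that $Z_n$ has the law of $\lambda^nZ_0$, and use \eqref{e-hup}. We get $nG(s)\ge nD-cn-O(1)$.
\end{proof}

The growth of $N_p$ is controlled by $\varphi$ on a single interval.

\begin{lem}\label{lem-major}
Let $R>0$ and $b(\xi)=\varphi(\xi)^{2p}\,(1-|\xi|/(\beta R))_+^p$. Suppose that $\varphi(\xi)^{2p}\le\sum_i\theta_i\,b(\xi-\xi_i)$ on $[R,\beta R]$, where $\theta_i\ge0$ and $\theta=\sum_i\theta_i<1/2$. Then $N_p(\beta^n)=O((1-2\theta)^{-n})$.
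\end{lem}

\begin{proof}
We have $\varphi(\beta^n\xi)^{2p}=\Pi(\xi)\varphi(\xi)^{2p}$, where $\Pi(\xi)=\prod_{j=1}^n\cos^{2p}(\beta^j\xi)\ge0$ is a cosine polynomial with non-negative coefficients. The function $b$ is a product of positive definite functions, so $\widehat b\ge0$. Integrating term by term gives $\int\Pi(\xi)b(\xi-\xi_i)\,d\xi\le\int\Pi b$. Therefore
\[
N_p(\beta^{n+1}R)-N_p(\beta^nR)=2\beta^n\int_R^{\beta R}\Pi\varphi^{2p}
\le2\theta\beta^n\int\Pi b\le2\theta N_p(\beta^{n+1}R).\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-F}
\begin{itemize}
\item[(i)] If $\sqrt2\le\beta\le\beta_2$, then $N_1(\beta^n)=O(e^{cn})$ for some $c<0.01959\log\beta$.
\item[(ii)] If $1.835\le\beta\le1.845$, then $N_2(\beta^n)=O(e^{0.00169n})$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $R=\beta^j\pi/2$ with $j=0$ or $2$. Write the points of $[R,\beta R]$ as $\beta^j\xi$, where $\pi/2\le\xi\le K:=\beta\pi/2$.

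We first bound $|\varphi(\beta^j\xi)|$ by functions $g$ that do not depend on $\beta$. Comparing factors gives $|\varphi_\beta(\xi)|\le|\varphi_{\beta'}(\xi)|$ for $\beta\le\beta'$, which is all we need when $j=0$. For $1.55\le\beta\le\beta_2$ we take $j=2$ and use $|\varphi_\beta(\beta^2\xi)|\le|\varphi_{\beta_2}(\xi)\cos(\beta^2\xi)|$. If $\beta^2\xi\le3\pi/2$, this is at most
\[ g_1(\xi)=|\varphi_{\beta_2}(\xi)\cos(1.55^2\xi)|, \]
since $|\cos|$ decreases on $[\pi,3\pi/2]$. Otherwise it is at most
\[ g_2(\xi)=|\varphi_{\beta_2}(\xi)|\,te^{-t^2/6},\qquad t=\beta_2^2\xi-3\pi/2\in[0,1.95], \]
since $te^{-t^2/6}$ dominates $\sin t$, increases on $[0,\sqrt3]$ and exceeds $1$ on $[\sqrt3,1.95]$.

Each $g$ is needed only on the interval $[\xi_0-\ell,\xi_0+\ell]$ listed in Table~\ref{tab-2}. There it is a product of log-concave factors, one of which vanishes at each endpoint. As $(\sin t)/t$ is log-concave on $(0,\pi)$, so is $g(\xi_0+y)/(1-y^2/\ell^2)$ on $|y|<\ell$. With $\kappa=(\log g)'(\xi_0)$ we get
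\[ g(\xi_0+y)\le g(\xi_0)e^{\kappa y}(1-y^2/\ell^2). \]
Put $r^2=2(1-\lambda^2)\lambda^{2j}$; in every case $r>\ell$. For $|y|\le\ell$ we have $\varphi(\beta^jy)\ge1-y^2/r^2$ and
\[
\frac{1-y^2/\ell^2}{1-y^2/r^2}\le e^{-y^2(\ell^{-2}-r^{-2})},\qquad \frac1{1-|y|/K}\le e^{|y|/(K-\ell)}.
\]
Maximising the resulting quadratic exponent, we obtain
\[
g(\xi_0+y)^2\le\eta\,\varphi(\beta^jy)^2\Big(1-\frac{|y|}K\Big),\qquad
\eta=g(\xi_0)^2\exp\frac{(2|\kappa|+1/(K-\ell))^2}{8(\ell^{-2}-r^{-2})}.
\]
Table~\ref{tab-2} bounds $\eta$, using the least values of $K$ and $r$ on each range.

So Lemma~\ref{lem-major} applies with $p=1$ and $\theta=0.0033$, $0.0041$, $0.00423$ on the three ranges in (i). The values of $-\log(1-2\theta)$ are below $0.00663$, $0.00824$, $0.00850$, while $0.01959\log\beta$ exceeds $0.00678$, $0.00826$, $0.00858$, respectively. For (ii), take $p=2$ and $\theta=0.029^2$.
\end{proof}

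\begin{table}[ht]
\footnotesize
\begin{tabular}{c|c|c|c|c|c|c|c}
range of $\beta$&$j$&$g$&interval$/(\pi/2)$&$g(\xi_0)\le$&$|\kappa|\le$&$r^2\ge$&$\eta\le$\\ \hline
$[\sqrt2,1.525]$&0&$|\varphi_{1.525}|$&$[1,1.525]$&0.0530&0.88&1&0.0033\\
$[1.525,1.55]$&0&$|\varphi_{1.55}|$&$[1,1.55]$&0.0599&0.82&1.14&0.0041\\
$[1.55,\beta_2]$&2&$g_1$&$[1,3/1.55^2]$&0.0274&1.35&0.18&0.0008\\
$[1.55,\beta_2]$&2&$g_2$&$[3/\beta_2^2,\beta_2]$&0.0578&0.04&0.18&0.00343\\
$[1.835,1.845]$&0&$|\varphi_{1.845}|$&$[1,1.845]$&0.157&0.48&1.4&0.029\\ \hline
\end{tabular}
\\[2ex]
\caption{The estimates for Proposition~\ref{pro-F}. To bound $g(\xi_0)$, keep seven factors of $\varphi$ and use $\cos x\le e^{-x^2/2}$ for the rest.}\label{tab-2}
\end{table}

\section{Upper bounds on $H$}\label{S-4}

In this section $\beta\ge\beta_2$. Put $k=2$ if $\beta\le\gamma$ and $k=3$ if $\beta>\gamma$. In both cases $w\le\lambda^{k-2}(1-\lambda)$. Define
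\[
\sigma=1-\beta^kw,\qquad \sigma_0=0,\qquad \sigma_{i+1}=\sigma+\beta^k\sigma_i,\qquad m_i=F(w-\sigma_i).
\]
If $k=2$, then $0\le\sigma\le w$. If $k=3$, then $\sigma=(\beta-1)(\beta^3-\beta^2-\beta-1)$ has the sign of $\beta-\beta_3$, and $w-\sigma\le\beta-1$. By \eqref{e-rec},
\begin{equation}\label{e-m}
2^km_i=1-F(\sigma_{i+1})+m_{i+1}\qquad\mbox{whenever }w-\sigma_i\le\lambda^{k-2}(1-\lambda).
\end{equation}
This condition holds for $i=0$, and for all $i$ if $\sigma\ge0$. When $\sigma\le w$, we split $w=x+x'$ with $x=\lambda^k(w-\sigma)$ and $x'=\lambda^k(\beta-1)$. Then $0\le x\le x'$ and
\begin{equation}\label{e-x}
F(x)=2^{-k}m_1,\qquad F(x')=2^{-k}(1-m_0).
\end{equation}

\begin{lem}\label{lem-test}
\begin{itemize}
\item[(i)] $H\le m_0\log2$.
\item[(ii)] If $\sigma\le w$ and $0<q<1$, then $H\le A+Bm_1-CF(\sigma)$, where
\begin{gather*}
C=-2^{-k}\log(1-q)-4^{-k}\log(2-2q),\\
A=C+2^{-k}\log(2-2q),\qquad B=C-2^{-k}\log(2q).
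\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
Let $t=\beta X+1-\beta$, which equals $X_1$ when $\eps_1=1$. Apply \eqref{e-gibbs} to $V=\eps_1$, with $Q(1\mid X)=0,\ q,\ \frac12,\ 1-q,\ 1$ on the five intervals into which $0,x,x',w$ cut the $t$-axis. This choice is symmetric under $X\mapsto1-X$, so we may compute the expectation given $\eps_1=1$:
\[ H\le-m_0\log(1-q)-F(x)\log(2q)+F(x')\log(2-2q). \]
Now \eqref{e-x} and \eqref{e-m} give (ii). Taking $Q=1/2$ on all of $0\le t\le w$ gives (i).
\end{proof}

This bound is too weak close to $\beta_3$, and there we use the translates.

\begin{lem}\label{lem-near}
Let $1.835\le\beta\le1.844$, and suppose that $H\ge T(\beta)$. Then
\[
H\le\begin{cases}0.074135+0.146496\,m_1&\mbox{if }\beta<\beta_3,\\
0.087005+0.056404\,m_1-0.012324\,F(\sigma)&\mbox{if }\beta>\beta_3.\end{cases}
\]
\end{lem}

\begin{proof}
Let $V=*$ if $\eps_1\eps_2\eps_3\eps_4\in\{0111,1000\}$, and $V=\eps_1$ otherwise. We expand $H(\eps_1,V\mid X)$ in two ways:
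\[ H+H(V\mid\eps_1,X)=H(V\mid X)+H(\eps_1\mid V,X). \]
On the event $\eps_1\eps_2\eps_3\in\{011,100\}$, which has probability $1/4$, knowing $V$ is the same as knowing $\eps_4$. So by \eqref{e-chain},
$H(V\mid\eps_1,X)\ge H(V\mid\eps_1,\eps_2,\eps_3,X)=H/4$.
Next write $X=\lambda-\lambda^4+\lambda^4t$. On the event $V=*$ we have $t=X_4+\sigma\eps_1$. Thus $H(\eps_1\mid V,X)=(\log2-G(\sigma))/8$, and
\begin{equation}\label{e-key}
10H\le\log2-G(\sigma)+8H(V\mid X).
\end{equation}
Since $\sigma\ne0$ and $H\ge T(\beta)$, Lemma~\ref{lem-ent}(ii) and Proposition~\ref{pro-F}(ii) give
\begin{equation}\label{e-G}
G(\sigma)\ge0.01959\log1.835-0.00169>0.0102.
\end{equation}

It remains to bound $H(V\mid X)$. Let $\tau=\min\{0,\sigma\}$. If the digits begin with $0110$, then $t=X_4+1-\beta\le w$. If they begin with $00$ or $010$, then $t\le1+\beta-\beta^2<\tau$. Hence, for $u\ge\tau$,
\[
\mathbb P(V=0,\ t>u)=\frac{F(w-u)}{16},\qquad \mathbb P(V=*,\ t\le u)=\frac{F(u)+F(u-\sigma)}{16}.
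\]
The point $t=w$ lies to the left of $X=1/2$. For $X<1/2$ take $Q(0\mid X)=1,\ \frac12,\ \frac3{10},\ 0$ on the four intervals into which $\tau,x,w$ cut the $t$-axis, and give the remaining mass to $*$. For $X>1/2$ use the mirror image. By \eqref{e-gibbs},
\[
8H(V\mid X)\le F(w-\tau)\log2+F(x')\log\tfrac53+(m_0+m_1)\log\tfrac{10}7+\big(F(x)+F(x-\sigma)\big)\log\tfrac75 .
\]
If $\sigma>0$, then $F(w-\tau)=m_0$ and $F(x-\sigma)\le F(x)$. If $\sigma<0$, then $F(w-\tau)=m_1$ and $F(x-\sigma)=m_2/8=m_1-1/8$; here \eqref{e-m} applies because $w-\sigma<0.19$. Substituting \eqref{e-x} and $8m_0=1-F(\sigma)+m_1$, we find
\[
8H(V\mid X)\le\begin{cases}0.058397+1.464957\,m_1&\mbox{if }\sigma<0,\\
0.187100+0.564040\,m_1-0.123246\,F(\sigma)&\mbox{if }\sigma>0.\end{cases}
\]
Together with \eqref{e-key} and \eqref{e-G}, this proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{S-5}

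\begin{proposition}\label{pro-main}
$H<T(\beta)$ for all $\beta\in[\beta_2,2)\setminus\{\beta_3\}$.
\end{proposition}

\begin{proof}
Suppose that $H\ge T(\beta)$. We distinguish twelve cases. In each of them Section~\ref{S-4} gives $H\le A+Bm_1-CF(\sigma)$ with the following constants.
\begin{center}\small
\begin{tabular}{c|l|c|c|c}
cases&source&$A$&$B$&$C$\\ \hline
1--4&Lemma~\ref{lem-test}(ii), $q=0.3$&0.152258&0.195846&0.068139\\
5--7&Lemma~\ref{lem-test}(ii), $q=0.4$&0.083795&0.088898&0\\
8, 11&Lemma~\ref{lem-test}(ii), $q=0.35$&0.082544&0.094333&0.049748\\
9&Lemma~\ref{lem-near}&0.074135&0.146496&0\\
10&Lemma~\ref{lem-near}&0.087005&0.056404&0.012324\\
12&Lemma~\ref{lem-test}(i) and \eqref{e-m}&0.086644&0&0.086644\\ \hline
\end{tabular}
\end{center}
We now define the cases and derive the bounds on $m_1$ and $F(\sigma)$ recorded in Table~\ref{tab-3}. Every power in that table comes from Lemma~\ref{lem-low}.

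\smallskip
{\it The range $\beta_2\le\beta\le\gamma$.} Let $L(t)=\min\{t,\,1.3t-0.19\}$. By Lemma~\ref{lem-up} and symmetry, $F(t)\ge2^{-j}L(\beta^jt)$ whenever $0\le\beta^jt\le1$. Note that $L(t)\ge1.14t-0.14$ on $[0.32,1]$ and $L(t)\ge1.25t-0.18$ on $[0.2,0.72]$. By \eqref{e-m}, $4m_1=1-F(\sigma_2)+m_2$.
\begin{itemize}
\item[1.] $\beta\le1.641$. Use $8F(\sigma_2)\ge L(\beta^3\sigma_2)$ and $2m_2\le U(\beta(w-\sigma_2))$. Both arguments lie on the pieces of slope $1.3$.
\item[2.] $\beta\ge1.641$ and $\sigma_2\le w$. Here $w\le\sigma_3\le1$, so $4m_2=1-F(\sigma_3)$. Use $4F(\sigma_2)\ge L(\beta^2\sigma_2)$ and $F(\sigma_3)\ge L(\sigma_3)$, with arguments in $[0.32,1]$. Use also $16F(\sigma)\ge L(\beta^4\sigma)$, with argument in $[0.24,0.68]$.
\item[3, 4.] $w\le\sigma_2\le19/30$, respectively $\sigma_2\ge19/30$. Here $m_2=0$. Use $F(\sigma_2)\ge L(\sigma_2)$ and $4F(\sigma)\ge L(\beta^2\sigma)$.
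\end{itemize}

{\it The range $\gamma<\beta<\beta_3$.} Here $F(\sigma)=0$. Put $y=w-\sigma$, $u=\beta^2y+1-\beta$ and $z=w-\sigma_2$.
\begin{itemize}
\item[5.] $\beta\le1.785$. Use $m_1\le U(y)$.
\item[6, 7.] $\beta\ge1.785$ and $u\ge1/4$, respectively $0\le u\le1/4$. Here $y\le1-\lambda$, so $4m_1=1-F(w-u)+F(u)$ by \eqref{e-rec}. Use $F(u)\le U(u)$.
\item[8, 9.] $u\le0$ and $\beta\le1.835$, respectively $\beta\ge1.835$. Here $y\le\lambda(1-\lambda)$, so $8m_1=1+F(z)$ by \eqref{e-m}. In case 8, $0.3<z<0.7$ and we use $F(z)\le U(z)$. In case 9, $0.16<z<0.31$ and we use $2F(z)\le U(\beta z)$.
\end{itemize}

{\it The range $\beta_3<\beta<2$.} Here $8m_1=1-F(\sigma_2)+F(z)$, again with $z=w-\sigma_2$.
\begin{itemize}
\item[10.] $\sigma_2\le w$. Use $F(z)\le U(z)=0.975z$.
\item[11, 12.] $\sigma\le w\le\sigma_2$, respectively $\sigma\ge w$. Here $F(z)=0$, and in case 12 also $m_1=0$.
\end{itemize}

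\begin{table}[ht]
\footnotesize
\begin{tabular}{c|c|c}
case&$m_1\le$&$F(\sigma)\ge$\\ \hline
1&$0.2421875+0.1625\beta(w-\sigma_2)-0.040625\beta^3\sigma_2$&$\sigma^{1.45}$\\
2&$0.33-0.07125(\beta^2\sigma_2+\sigma_3)$&$(1.25\beta^4\sigma-0.18)/16$\\
3&$(1.19-1.3\sigma_2)/4$&$(1.3\beta^2\sigma-0.19)/4$\\
4&$(1-\sigma_2)/4$&$(1.14\beta^2\sigma-0.14)/4$\\
5&$1.155y-0.045$&0\\
6&$(0.955+1.155u)/4$&0\\
7&$(1-(w-u)_+^{1.18}+0.975u)/4$&0\\
8&$(0.955+1.155z)/8$&0\\
9&$(1.955+1.155\beta z)/16$&0\\
10&$(1-\sigma_2^{1.14}+0.975z)/8$&$\sigma^{1.14}$\\
11&$(1-\sigma_2^{1.14})/8$&$\sigma^{1.14}$\\
12&0&$\sigma^{1.14}$\\ \hline
\end{tabular}
\\[2ex]
\begin{tabular}{c|c|c|c|r}
case&interval containing $\beta$&$\beta^*$&$10^5\Delta(\beta^*)\ge$&$\Delta'(\beta^*)$\\ \hline
1&$[\beta_2,1.641]$&1.641&32&$-0.014$\\
2&$[1.641,1.674]$&1.657&24&$-0.002$\\
3&$[1.673,1.715]$&1.687&29&$0.001$\\
4&$[1.714,\gamma]$&1.73&83&$0.001$\\
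5&$[\gamma,1.785]$&1.785&33&$-0.074$\\
6&$[1.785,1.809]$&1.809&70&$-0.122$\\
7&$[1.808,1.824]$&1.813&4&$-0.001$\\
8&$[1.823,1.835]$&1.835&3&$-0.082$\\
9&$[1.835,\beta_3]$&1.835&3&$0.107$\\
10&$[\beta_3,1.844]$&1.844&18&$-0.038$\\
11&$[1.843,1.867]$&1.844&94&$-0.021$\\
12&$[1.866,2]$&1.91&21&$0.001$\\ \hline
\end{tabular}
\\[2ex]
\caption{The twelve cases. Derivatives are rounded to three decimals.}\label{tab-3}
\end{table}

Substituting these bounds gives $H\le P(\beta)$ for an explicit function $P$, and $P$ is concave on the interval listed in Table~\ref{tab-3}. Indeed, in cases 1--4 and 10--12 the polynomials $\beta^j\sigma_i$ are products of non-negative increasing convex functions, hence convex. In cases 5--9, differentiating twice shows that whichever of $y,u,z,\beta z$ occurs is concave. Finally, $\beta w$ is concave, and $t\mapsto t_+^a$ is increasing and convex.

Since $T$ is convex, so is $\Delta=T-P$. Therefore
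\[ \Delta(\beta)\ge\Delta(\beta^*)+\Delta'(\beta^*)(\beta-\beta^*). \]
With the values in Table~\ref{tab:none}\unskip, the right side is positive on the whole interval in every case. So $H\le P(\beta)<T(\beta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{e-goal}, the case $\sqrt2\le\beta\le\beta_2$ follows from Lemma~\ref{lem-ent}(i) and Proposition~\ref{pro-F}(i). The case $\beta\ge\beta_2$ is Proposition~\ref{pro-main}.

Let $\beta<\sqrt2$, and let $n$ be least with $\beta^n\ge\sqrt2$; then $\beta^n<2$. Separating every $n$-th digit shows that $\mu_\beta$ is the convolution of an affine copy of $\mu_{\beta^n}$ with another probability measure. A set of full measure for the convolution has a translate of full measure for this copy. Hence $\dim(\mu_\beta)\ge\dim(\mu_{\beta^n})$, and we are done unless $\beta^n=\beta_3$.

In that case $\beta>\beta_3/\sqrt2>1.3$, so $n=2$ and $\varphi_\beta(\xi)=\varphi_{\beta_3}(\xi)\varphi_{\beta_3}(\lambda\xi)$. By Cauchy--Schwarz and Proposition~\ref{pro-F}(ii), $N_1(\beta^j)=O(e^{0.00085j})$. Lemma~\ref{lem-ent}(i) now gives $D\le0.00085<0.01959\log\beta$.
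\end{proof}

\section{Final remarks}

\begin{remark}
The hypothesis $\beta\ne\beta_3$ is needed for \eqref{e-G}. Lemma~\ref{lem-ent}(ii) bounds $G(s)$ from below uniformly in $s\ne0$, whereas $G(0)=0$. This explains why $\dim(\mu_{\beta_3})$ is an isolated value of the dimension. The constant $0.98041$ was chosen only to exceed \eqref{e-trib}, and we have not tried to find the second smallest value.
\end{remark}

\end{document}
```

Erratum: in the last paragraph of the proof of Proposition 5.1, `\ref{tab:none}\unskip` should read `\ref{tab-3}` (Table 3).
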